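\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\one}{\mathbf{1}}

\title{The isoperimetric profile of dual systolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmon and Yehudayoff proved that in a $d$-dimensional weakly dual systolic graph, sets of size $s$ have edge expansion at least $d-8(1+\log\log s)$. We improve this to $d-\lambda(s)$, where $\lambda(s)\le 1+\log\log s$ is an explicit function defined by Sylvester's sequence. The new bound is attained whenever it is a non-negative integer. At every other size where it is positive, it is optimal up to an additive $O(1/\sqrt{\log s})$.

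We also give an efficient construction of graphs that are dual systolic in the full sense, a problem they left open. These graphs have at most $(4d)^{2^d}$ vertices. They show that in this smaller class too, the correct constant in front of $\log\log s$ is one.
\end{abstract}

\maketitle

\section{Introduction}

Januszkiewicz and \'Swi\k{a}tkowski constructed pseudomanifolds of every dimension that contain no empty squares~\cite{JS03,JS06}. These complexes are combinatorial models of non-positive curvature, and they were later used to separate two notions of dimension in multiclass learning~\cite{BCDMY}. Carmon and Yehudayoff~\cite{CY} isolated a property of the dual graphs of such complexes, and showed that this property alone forces small sets to expand very well. The purpose of this paper is to find out exactly how well.

All graphs below are finite, and they need not be connected. Edge colorings are proper, and colors are positive integers. For an edge-colored graph $G$, let $G_{-i}$ be the spanning subgraph formed by the edges of color different from $i$. Let $G_{<i}$ be the spanning subgraph formed by the edges of color smaller than $i$.

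\begin{definition}
Let $G$ be a $d$-regular graph whose edges are colored by $[d]$. It is {\em dual systolic} of dimension $d$ if the following holds for every color $i$. Each edge of color $i$ joins two distinct components of $G_{-i}$, and no two edges of color $i$ join the same pair of components. It is {\em weakly dual systolic} of dimension $d$ if the same holds with $G_{<i}$ in place of $G_{-i}$.
\end{definition}

Both notions are from~\cite{CY}, where the weak one is phrased inductively. The components of $G_{<i}$ refine those of $G_{-i}$, so every dual systolic graph is weakly dual systolic.

The basic weakly dual systolic graphs are the {\em clique products} of~\cite{CY}. The graph $CP^{(0)}$ is a single vertex. If $CP^{(k)}$ has $n_k$ vertices, then $CP^{(k+1)}$ consists of $n_k+1$ copies of it, together with a perfect matching of color $k+1$ that has one edge between every two copies. Thus
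$$n_0=1,\qquad n_{k+1}=n_k^2+n_k .$$
The numbers $n_k+1$ form Sylvester's sequence $2,3,7,43,1807,\ldots$

\subsection{Isoperimetry}

For a set of vertices $U$ in a graph $G$, write $\partial(U)$ for the number of edges with exactly one end in $U$. The {\em isoperimetric profile} of $G$ is
$$P_G(s)=\min\Big\{\frac{\partial(U)}{|U|} : |U|=s\Big\}.$$
For the $d$-dimensional boolean cube, the classical bound is $P(s)\ge d-\log s$, with equality for subcubes~\cite{Harper}.\footnote{We write $\log$ for the base two logarithm and $\ln$ for the natural one.} The main result of~\cite{CY}, and the best earlier bound that we know of, is that every $d$-dimensional weakly dual systolic graph satisfies
\begin{equation}\label{eq:CY}
P_G(s)\ge d-8(1+\log\log s)\qquad\text{for all } s>1 .
\end{equation}

Our bound uses the function $\lambda:[1,\infty)\to[0,\infty)$ that takes the value $k$ at $n_k$, and is linear in $\log(s+1)$ between these points. Explicitly,
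$$\lambda(s)=k+\frac{\log(s+1)-\log(n_k+1)}{\log(n_{k+1}+1)-\log(n_k+1)}
\qquad\text{for } n_k\le s\le n_{k+1}.$$

\begin{theorem}\label{thm:main}
For every $d$-dimensional weakly dual systolic graph $G$ and every $s\ge1$,
$$P_G(s)\ge d-\lambda(s).$$
In particular, $P_G(s)\ge d-(1+\log\log s)$ for $s>1$.
\end{theorem}

For example, inequality~\eqref{eq:CY} guarantees expansion $d/2$ for sets of size up to $2^{2^{d/16-1}}$, and Theorem~\ref{thm:main} guarantees it up to $2^{2^{d/2-1}}$.

For every $k\le d$, a copy of $CP^{(k)}$ inside $CP^{(d)}$ has $n_k$ vertices and expansion $d-k$. So the theorem is exact at these sizes, and clique products play the role that subcubes play in the cube. The sizes $n_k$ are very sparse, however, and it is natural to ask: {\em what happens between them?} The interpolation we chose turns out to be the right one.

\begin{theorem}\label{thm:sharp}
There is a constant $C$ so that for every $d\ge1$, some $d$-dimensional weakly dual systolic graph $G$ satisfies
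$$P_G(s)\le d-\lambda(s)+\frac{C}{\sqrt{\log s}}\qquad\text{for all } 2\le s\le n_d .$$
\end{theorem}

The range $s\le n_d$ is the whole range in which $d-\lambda(s)$ is non-negative. Together, the two theorems determine the least possible profile of a weakly dual systolic graph up to an additive term that vanishes as $s\to\infty$, uniformly in $d$. The answer is not of the form $d-\log\log s-c+o(1)$, because $\lambda(s)-\log\log s$ does not converge. For large $s$, it oscillates between about $0.48$ and $0.56$.

The proof of Theorem~\ref{thm:main} starts as in~\cite{CY}: we delete the largest color and look at the resulting pieces. The argument there splits off one piece at a time and then bootstraps the bound. We treat all the pieces at once, through the simple graph that the deleted edges form on them. The key is an inequality for the degrees of a simple graph that is exact for cliques. It is an entropy-like relative of the spectral bounds of Stanley~\cite{Stanley} and Hong~\cite{Hong}, and it uses the same count of the degrees of neighbors as Hong's proof.

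\subsection{Explicit constructions}

Theorem~\ref{thm:sharp} concerns the weak notion. For dual systolic graphs, the examples of large dimension in~\cite{CY} come from the complexes of~\cite{JS03,JS06}, which are cited there for the sharpness of~\eqref{eq:CY} up to a constant factor. Finding an efficient construction was left open. Here is one.

Let $Q=\{0,1\}^d$, viewed as a vector space over $\mathbb{F}_2$ with standard basis $e_1,\ldots,e_d$. Let $A=\mathbb{F}_2^{\lceil\log d\rceil}$, and let $a_i\in A$ be the binary expansion of $i-1$. Write $\one_x$ for the indicator function of a point $x\in Q$.

\begin{definition}
The {\em lamplighter cube} $LC^{(d)}$ has as vertices all pairs $(x,f)$ with $x\in Q$ and $f:Q\to A$. The edge of color $i$ joins $(x,f)$ to
$$\big(x+e_i,\ f+a_i\one_x+a_i\one_{x+e_i}\big).$$
\end{definition}

Think of $x$ as the position of a walker and of $f$ as the state of lamps placed on the cube. A step in direction $i$ adds $a_i$ to the lamps at both ends of the step. Lamplighter graphs are a standard object (see~\cite{Genevois}), and recording a walk in lamps goes back to the Magnus embedding~\cite{Magnus}. What we need is that this particular rule, with so few lamp states, already gives dual systolicity.

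\begin{theorem}\label{thm:lamp}
For every $d\ge1$, the graph $G=LC^{(d)}$ is dual systolic of dimension $d$, and it has $n\le(4d)^{2^d}$ vertices. For all $16\le s\le n$,
$$P_G(s)\le d-\log\log s+\log\log(4\log\log s)+2 .$$
The same statements hold for each connected component of $LC^{(d)}$.
\end{theorem}

The construction is strongly explicit. A vertex of $LC^{(d)}$ is a string of $\log n$ bits, and its neighbors are computed in time polynomial in $\log n$. By Theorems~\ref{thm:main} and~\ref{thm:lamp}, the least possible profile of a dual systolic graph is $d-(1+o(1))\log\log s$ for $s\le n_d$. We claim only the graph property here, and not that $LC^{(d)}$ is dual to a complex without empty squares.

\subsection{A discussion}

For dual systolic graphs, our two bounds differ by an additive $\log\log\log\log s+O(1)$, and we have not been able to close this gap. Correspondingly, the logarithm of the least size of a $d$-dimensional dual systolic graph lies between $2^{d-1}$ and $2^d\log(4d)$, and its exact order remains open.

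The gap comes from the roughly $\log d$ bits stored in each lamp. The next claim shows that no other rule for updating the two lamps can do with $o(\log d)$ bits.

\begin{claim}\label{clm:barrier}
Let $B$ be a set of size $q$, and let $G$ be a $d$-dimensional dual systolic graph whose vertices are pairs $(x,f)$ with $x\in Q$ and $f:Q\to B$. Suppose that whenever $(x,f)$ and $(y,g)$ are adjacent, $x\ne y$ and $f=g$ outside $\{x,y\}$. Then $q=\Omega(d/\log d)$.
\end{claim}

\section{Isoperimetry for weakly dual systolic graphs}

In this section we prove Theorem~\ref{thm:main}. It is convenient to drop regularity.

\begin{definition}
An edge-colored graph $H$ is {\em admissible} if for every color $i$, each edge of color $i$ joins two distinct components of $H_{<i}$, and no two edges of color $i$ join the same pair of components.
\end{definition}

Passing to a subgraph only refines the components, so subgraphs of admissible graphs are admissible. In a $d$-regular graph, $\partial(U)/|U|$ equals $d$ minus the average degree of the graph induced on $U$. Our goal is therefore to show that an admissible graph on $s$ vertices has average degree at most $\lambda(s)$.

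\subsection{The function $\lambda$}

By induction on $k\ge1$,
\begin{equation}\label{eq:nk}
2^{2^{k-1}}\le n_k<n_k+1\le 2^{2^k}.
\end{equation}
We also use the identity
\begin{equation}\label{eq:ratio}
\frac{n_{k+1}+1}{n_k+1}=n_k+\frac1{n_k+1}.
\end{equation}

\begin{lemma}\label{lem:lambda}
The function $\lambda$ has the following properties.
\begin{enumerate}[(i)]
\item It is an increasing and concave function of $\ln(s+1)$.
\item $\lambda(x^2+x)\ge\lambda(x)+1$ for every integer $x\ge2$.
\item $s\lambda(s)\ge(s-1)\lambda(s-1)+2$ for every integer $s\ge2$.
\item $|\lambda(s)-\log\log s|\le1$ for every $s\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ratios in~\eqref{eq:ratio} increase with $k$, so the slopes of the linear pieces decrease.

(ii) Let $D(x)=\lambda(x^2+x)-\lambda(x)$, so that $D(n_k)=1$ for all $k$. Put $u=\ln(x+1)$. Then
$$\frac{\mathrm d}{\mathrm du}\ln(x^2+x+1)=2+\frac{x-1}{x^2+x+1},$$
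which decreases for $x\ge3$. The map $x\mapsto x^2+x$ sends $[n_k,n_{k+1}]$ to $[n_{k+1},n_{k+2}]$. Hence $D$ is a concave function of $u$ on $[3,6]$, and on $[n_k,n_{k+1}]$ for each $k\ge2$. It suffices to check that $D\ge1$ at $x=2$ and at the endpoints of these intervals. The only such point that is not some $n_k$ is $x=3$, and
$$D(3)-1=\frac{\ln(13/7)}{\ln(43/7)}-\frac{\ln(4/3)}{\ln(7/3)}>0.341-0.340>0 .$$

(iii) For $s\ge6$, we have $s\lambda(s)-(s-1)\lambda(s-1)\ge\lambda(s)\ge2$. For $s=1,\ldots,5$, the values of $s\lambda(s)$ are $0$, $2$, $4.01\ldots$, $6.41\ldots$ and $9.09\ldots$

(iv) Let $n_k\le s\le n_{k+1}$ with $k\ge1$. By~\eqref{eq:nk}, we have $\log\log s\le k+1\le\lambda(s)+1$. In the other direction, $\lambda(s)\le1+\log\log s$ holds at both endpoints of the interval, again by~\eqref{eq:nk}. As functions of $u=\ln(s+1)$, the left side is linear on the interval, and the right side $1+\log\log(e^u-1)$ is concave. So the inequality holds throughout.
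\end{proof}

\subsection{An inequality for degrees}

The next lemma is where the absence of double edges is used. Equality holds in it for every clique.

\begin{lemma}\label{lem:degrees}
Let $K$ be a simple graph with degrees $\delta_1,\ldots,\delta_k$, and let $M=\sum_j\delta_j$. Then
$$\sum_j\delta_j\ln(\delta_j^2+\delta_j+1)\le M\ln(M+1).$$
\end{lemma}

\begin{proof}
We may assume that $M>0$ and that no vertex is isolated. Let $\Delta$ be the maximum degree. A vertex $i$ has $k-1-\delta_i$ non-neighbors other than itself, each of degree at least one. Hence
$$\sum_{j:\,j\sim i}\delta_j\le M-\delta_i-(k-1-\delta_i)\le M-\Delta .$$
Multiply by $\delta_i$ and sum over $i$. It follows that the average of $\delta_i\delta_j+\Delta+1$ over the $M$ ordered pairs $(i,j)$ of adjacent vertices is at most $M+1$.

For $0\le x\le y$,
$$(xy+y+1)^2-(x^2+x+1)(y^2+y+1)=(y-x)(xy+x+1)\ge0 .$$
Summing over ordered pairs of adjacent vertices, we get
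\begin{align*}
\sum_j\delta_j\ln(\delta_j^2+\delta_j+1)
&=\frac12\sum_{(i,j)}\ln\big((\delta_i^2+\delta_i+1)(\delta_j^2+\delta_j+1)\big)\\
&\le\sum_{(i,j)}\ln(\delta_i\delta_j+\Delta+1)\\
&\le M\ln(M+1),
\end{align*}
where the last step is the concavity of the logarithm.
\end{proof}

In the application, vertex $j$ of $K$ stands for a set of $s_j$ vertices, of which only $\delta_j$ touch an edge of the largest color. The following extension accounts for the other $s_j-\delta_j$.

\begin{lemma}\label{lem:weights}
Let $K$ be a simple graph with at least one edge and with degrees $\delta_1,\ldots,\delta_k$. Let $s_j\ge\max\{\delta_j,2\}$ for all $j$, and let $s=\sum_js_j$. Then
$$\sum_j\Big(\delta_j\ln(s_j^2+s_j+1)+(s_j-\delta_j)\ln(s_j+1)\Big)\le s\ln(s+1).$$
\end{lemma}

\begin{proof}
Let $\Phi(s_1,\ldots,s_k)$ be the right side minus the left side, as a function of non-negative real variables. We first show that
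\begin{equation}\label{eq:mono}
\frac{\partial\Phi}{\partial s_j}\ge0\qquad\text{whenever } s_j\ge\delta_j \text{ and } s-s_j\ge2\delta_j .
\end{equation}
Write $x=s_j$ and $t=\delta_j/(x+1)\in[0,1]$. Differentiation gives
$$\frac{\partial\Phi}{\partial s_j}=\ln\frac{s+1}{x+1}+\frac{s-x}{(s+1)(x+1)}-t\Big(1+\frac{x-1}{x^2+x+1}\Big).$$
The first two terms increase with $s$, and $s\ge x+2\delta_j$. So the first term is at least $\ln(1+2t)\ge t\ln3$, and the second is at least $\frac{2t}{x+2\delta_j+1}\ge\frac{2t}{3x+1}$. In addition, $\frac{x-1}{x^2+x+1}\le\frac1{x+2}$. Therefore
$$\frac{\partial\Phi}{\partial s_j}\ge t\Big(\ln3-1+\frac2{3x+1}-\frac1{x+2}\Big).$$
The difference $\frac1{x+2}-\frac2{3x+1}$ is non-positive for $x\le3$, and is at most $\frac1{3(x+2)}\le\frac1{15}$ for $x\ge3$. Because $\ln3-1>\frac1{15}$, this proves~\eqref{eq:mono}.

We now start at a point where $\Phi\ge0$, and raise the coordinates one at a time to their given values, so that~\eqref{eq:mono} applies all along. There are two cases.

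\begin{center}
\textbf{Case I}: $K$ has at least two edges.
\end{center}
Start at $(\delta_1,\ldots,\delta_k)$, where $\Phi\ge0$ by Lemma~\ref{lem:degrees}. First raise the coordinates $j$ with $\delta_j\le1$. While doing so, $s-s_j\ge\sum_{i\ne j}\delta_i\ge3\ge2\delta_j$. At the end of this stage every coordinate is at least two. Then raise the remaining coordinates. The $\delta_j$ neighbors of $j$ now guarantee that $s-s_j\ge2\delta_j$.

\begin{center}
\textbf{Case II}: $K$ has exactly one edge.
\end{center}
Start with the value two at both ends of the edge and zero elsewhere. At this point $\Phi=4\ln5-2\ln21>0$. The conditions in~\eqref{eq:mono} hold for every $j$ here, and they continue to hold as coordinates are raised.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $s$ that an admissible graph $H$ with $s$ vertices and $m$ edges satisfies
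\begin{equation}\label{eq:edges}
2m\le s\lambda(s).
\end{equation}
As explained above, this gives the first statement of the theorem. The second then follows from Lemma~\ref{lem:lambda}(iv).

The case $s=1$ is trivial, so let $s>1$. If some vertex has degree at most one, delete it and use induction and Lemma~\ref{lem:lambda}(iii). We can thus assume that all degrees are at least two.

Let $i$ be the largest color that appears in $H$, and let $s_1,\ldots,s_k$ be the sizes of the components of $H_{<i}$. Every vertex touches an edge of color smaller than $i$, so $s_j\ge2$ for all $j$. By admissibility, the edges of color $i$ form a simple graph $K$ on the set of components. It has at least one edge, so $k\ge2$ and $s_j<s$. Its degrees satisfy $\delta_j\le s_j$, because the coloring is proper. Induction and Lemma~\ref{lem:lambda}(ii) give
$$2m\le\sum_j\big(s_j\lambda(s_j)+\delta_j\big)
\le\sum_j\Big(\delta_j\lambda(s_j^2+s_j)+(s_j-\delta_j)\lambda(s_j)\Big).$$
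The last expression is a sum of $s$ terms of the form $\lambda(z)$. Lemma~\ref{lem:weights} says that the average of $\ln(z+1)$ over these terms is at most $\ln(s+1)$. By Lemma~\ref{lem:lambda}(i) and Jensen's inequality, the average of $\lambda(z)$ is at most $\lambda(s)$. This proves~\eqref{eq:edges}.
\end{proof}

\section{Sets of nearly least expansion}

In this section we prove Theorem~\ref{thm:sharp}. We build dense admissible graphs of every size by mixing two consecutive clique products. The first lemma allows us to ignore regularity while doing so.

\begin{lemma}\label{lem:complete}
Every admissible graph $H$ with colors in $[d]$ is a colored subgraph of a $d$-dimensional weakly dual systolic graph.
\end{lemma}

\begin{proof}
The proof is by induction on $d$, and for $d=0$ there is nothing to do. Extend each component of $H_{<d}$ separately to a weakly dual systolic graph of dimension $d-1$. Let $R$ be the disjoint union of these extensions, together with the edges of color $d$ in $H$. Distinct components of $H_{<d}$ lie in distinct components of $R_{<d}$, so $R$ is admissible.

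Let $W$ be the set of vertices of $R$ that touch no edge of color $d$. Take a copy $R_z$ of $R$ for every $z\in\{0,1\}^W$. For every $w\in W$, and every $z,z'$ that differ only in coordinate $w$, join the copies of $w$ in $R_z$ and $R_{z'}$ by an edge of color $d$. The resulting graph is $d$-regular. Each new edge joins two different copies of $R$, and any two copies are joined by at most one edge. So the graph is admissible.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $k\ge1$ and $r\ge0$ be integers, and let $\theta\in[0,1)$ be a multiple of $2^{-r}$. There is an admissible graph with colors in $[k+r+1]$ and average degree $k+r+\theta$, whose number of vertices $N$ satisfies
$$\log N\le2^r+(1-\theta)\log n_{k+r}+\theta\log n_{k+r+1}.$$
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be admissible graphs with colors in $[c]$. Define $X*Y$ as follows. Take a copy $X_y$ of $X$ for each vertex $y$ of $Y$, and a copy $Y_x$ of $Y$ for each vertex $x$ of $X$. For all $x$ and $y$, join vertex $x$ of $X_y$ to vertex $y$ of $Y_x$ by an edge of color $c+1$. The new edges form a perfect matching, with at most one edge between any two copies. So $X*Y$ is admissible. It has $2|X||Y|$ vertices, half of them in copies of $X$. Its average degree is therefore one plus the mean of the average degrees of $X$ and $Y$.

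Start with $(1-\theta)2^r$ copies of $CP^{(k)}$ and $\theta2^r$ copies of $CP^{(k+1)}$, all with colors in $[k+1]$. Combine them in pairs using $*$, for $r$ rounds, with one new color per round. The resulting graph has average degree $k+r+\theta$, and
$$\log(2N)=2^r\big(1+(1-\theta)\log n_k+\theta\log n_{k+1}\big).$$
Finally, $2^r\log n_j\le\log n_{j+r}$ for all $j$, because $n_{j+1}\ge n_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A disjoint union of $d$-dimensional weakly dual systolic graphs is again such a graph, so we can treat each $s$ separately. By Lemma~\ref{lem:complete}, it suffices to find an admissible graph with $s$ vertices, colors in $[d]$ and average degree at least $\lambda(s)-C/\sqrt{\log s}$.

Let $\ell=\lambda(s)\le d$. If $\ell<8$, then $s$ is bounded, and the graph with no edges will do for $C$ large enough. Otherwise, let $r=\lfloor\ell/2\rfloor\ge4$. Let $\mu$ be the largest multiple of $2^{-r}$ that is at most $\ell-2^{3-r}$, so that
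$$2^{3-r}\le\ell-\mu<9\cdot2^{-r}<1 .$$
Write $\mu=k+r+\theta$ with $k$ an integer and $\theta\in[0,1)$. Because $2r-1<\mu<d$, we have
$$2r-1\le k+r\le d-1 .$$
Lemma~\ref{lem:mix} gives an admissible graph $X$ with colors in $[d]$, average degree $\mu$ and $N$ vertices.

We check that $N$ is much smaller than $s$. Let $t$ be the real number with $\lambda(t)=\mu$. The definition of $\lambda$ and Lemma~\ref{lem:mix} give $\log N\le2^r+\log(t+1)$. By~\eqref{eq:ratio}, to the right of $t$ the slope of $\lambda$ with respect to $\log(s+1)$ is at most $1/\log n_{k+r}$. Using~\eqref{eq:nk}, we get
$$\log(s+1)-\log(t+1)\ge(\ell-\mu)\log n_{k+r}\ge2^{3-r}\cdot2^{2r-2}=2^{r+1}.$$
Hence $N\le(s+1)2^{-2^r}\le2s\cdot2^{-2^r}$.

Take $\lfloor s/N\rfloor$ disjoint copies of $X$, and add isolated vertices to reach exactly $s$ vertices. Since $\mu<2r+2$ and $r\ge4$, the average degree of this graph is at least
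$$\mu\Big(1-\frac Ns\Big)\ge\ell-9\cdot2^{-r}-(4r+4)2^{-2^r}\ge\ell-10\cdot2^{-r}.$$
By Lemma~\ref{lem:lambda}(iv), we have $r\ge\frac12(\log\log s-3)$, so $2^{-r}\le3/\sqrt{\log s}$.
\end{proof}

\section{Lamplighter cubes}

\begin{proof}[Proof of Theorem~\ref{thm:lamp}]
Let $G=LC^{(d)}$. The rule for color $i$ is an involution that changes the position in coordinate $i$ only. So $G$ is $d$-regular and properly colored. We use two invariants.
\begin{enumerate}
\item An edge of color different from $i$ changes neither $x_i$ nor the restriction of $f$ to the half-cube $\{z:z_i\ne x_i\}$.
\item For every $j\in[d]$, no edge changes the value of
$$\sigma_j(x,f)=x_ja_j+\sum_{z:\,z_j=1}f(z)\in A .$$
\end{enumerate}
The first item is immediate from the definition. For the second, an edge of color $i\ne j$ keeps $x_j$, and adds $a_i$ to either zero or two terms of the sum. An edge of color $j$ adds $a_j$ to $x_ja_j$ and to exactly one term of the sum. In both cases the total change is zero, as $A$ has characteristic two.

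Fix a color $i$. By the first item, $x_i$ is constant on each component of $G_{-i}$. So every edge of color $i$ joins two distinct components. Suppose that two edges of color $i$ join the same pair of components. Let $(x,f)$ and $(x',f')$ be their ends with $x_i=x'_i=0$. These two vertices lie in one component of $G_{-i}$, so
$$f=f'\quad\text{on }\{z:z_i=1\}.$$
The other two ends also lie in one component, so
$$f+a_i\one_x=f'+a_i\one_{x'}\quad\text{on }\{z:z_i=0\}.$$
Both indicators vanish on $\{z:z_i=1\}$. It follows that $f+f'=a_i\one_x+a_i\one_{x'}$ on all of $Q$. By the second item, for every $j\ne i$,
$$0=\sigma_j(x,f)+\sigma_j(x',f')=(x_j+x'_j)(a_j+a_i).$$
Since $a_j\ne a_i$, we get $x_j=x'_j$. Hence $x=x'$, and then $f=f'$. The two edges are the same, and so $G$ is dual systolic.

It remains to bound the profile. Let $N_k=(4k)^{2^k}$. For $k\in[d]$, consider a component of $G_{<k+1}$. Within it, the walker stays in a $k$-dimensional subcube, and only the lamps of this subcube change. They change by elements of the span of $a_1,\ldots,a_k$, which has size $2^{\lceil\log k\rceil}\le2k$. Using $2k\le2^k$, the size of the component is at most
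$$2^k(2k)^{2^k}\le\frac{N_k}{k}.$$
Similarly, $n\le2^d(2d)^{2^d}\le N_d$.

Given $16\le s\le n$, let $k\in[d]$ be the largest index with $N_k\le s$. It exists because $N_1=16$. We have $N_k\le s<N_{k+1}$, also when $k=d$. The first inequality gives $k+1\le\log\log s$, and the second then gives
\begin{equation}\label{eq:k}
\log\log s<k+1+\log\log(4k+4)\le k+1+\log\log(4\log\log s).
\end{equation}
List the vertices of $G$ so that each component of $G_{<k+1}$ appears consecutively, and let $U$ consist of the first $s$ vertices. At most one component is split by $U$. So all but at most $s/k$ vertices of $U$ have at least $k$ neighbors in $U$. Hence $P_G(s)\le d-k+1$, and~\eqref{eq:k} gives the stated bound. The argument applies without change to a connected component of $G$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:barrier}]
Let $V$ be the vertex set of $G$. For $h:Q\to B$, let $U_h$ be the set of vertices $(x,f)$ so that $f=h$ outside $\{x\}$. Then $|U_h|\le q2^d$, and every vertex lies in exactly $q$ of these sets. Every edge $\{(x,f),(y,g)\}$ lies inside one of them: take $h(x)=g(x)$, take $h(y)=f(y)$, and take $h=f=g$ elsewhere. Applying~\eqref{eq:edges} to the graph induced on each non-empty $U_h$, we get
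$$d|V|\le\sum_h|U_h|\,\lambda(q2^d)\le q|V|\big(1+\log(d+\log q)\big).$$
So either $q>d$, or $q\ge d/(1+\log(2d))$.
\end{proof}

\end{document}
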